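\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace,hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\alg}{\textsc{alg}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pas}{\textsc{Pas}\xspace}
\newcommand{\replan}{\textsc{Replan}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\title{\Large Online Routing in Networks of Queues from Sparse Pings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhaskara, Gollapudi, Im, Kollias and Munagala showed how to monitor a FIFO queue from occasional pings, and asked whether such information suffices to route packets through a network with small delay. We answer this question for arbitrary directed networks and adversarial arrivals. When departures are constant-rate or Poisson, \emph{any} competitive centralized routing algorithm can be run by packets that ping once with probability $p$ and otherwise only read a public board. The loss is a factor $1+\eps$ in speed and, for small $p$, an additive $\tilde O(1/p)$ delay per packet. We prove that $\Omega(1/p)$ is necessary. We also give a centralized algorithm that is $(1+\eps)$-speed $(1+1/\eps)$-competitive for total delay in every network with a single destination. Together, these results determine the trade-off between pings and delay for such networks up to logarithmic factors. With many destinations we obtain the same trade-off for maximum delay, and for total delay at logarithmic speed. Under adversarial departures, in contrast, even complete monitoring leaves a competitive ratio linear in the size of the network.
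\end{abstract}

\section{Introduction}

Road systems and communication networks are commonly modeled as networks of FIFO queues. The agents in such a network, which we call packets, choose their routes without seeing most of the traffic. A central server can advise them, but it knows only what they report. We study how much they must report for their delay to be comparable to that of an optimal schedule computed in hindsight.

\smallskip\noindent{\bf Motivation.}
Bhaskara et al.~\cite{BGIKM} introduced the problem of estimating the length of one queue from decentralized \emph{pings}. Their motivation was navigation systems, where pings cost energy and privacy. For constant-rate and Poisson departures, they showed that it suffices for a packet that joins at height $h$ to ping on arrival with probability about $1/(\eps h)$. The problem they single out as most important for future work is to combine such monitoring with delay-minimizing routing in a network.

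There are two obstacles. The first is feedback. Once packets act on an estimate, the traffic depends on the errors in that estimate, and many silent packets may head for the same apparently empty link. The second obstacle is present even with perfect information, since a route that is good now may be bad in view of later arrivals. We know of no earlier online algorithm for general topologies whose total delay is within a constant factor of optimal at speed $1+\eps$, even with one destination.

\smallskip\noindent{\bf Routing with Pings.}
Each link of a directed network is a FIFO queue followed by a fixed transit time. An adversary releases packets, each with an origin and a destination. A packet may wait at a node, but it cannot withdraw from a queue that it has joined. It may ping the server, and it cannot talk to other packets. The server cannot address individual packets and does not know that a silent packet exists. It can only write on a public board. We compare the total delay with the offline optimum, giving the online system slightly faster queues.

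\subsection{Our Results}

Let $N$ be the number of packets, $c$ the smallest link rate, and $n$ a bound on the size of the instance. We first describe the results when $c$ is at least a constant times $\eps^{-2}\log n$, and then turn to arbitrary rates. All upper bounds hold for both constant-rate and Poisson departures.

\smallskip\noindent{\bf Ping and Simulate.}
In our policy \pas (Section~\ref{sec:pas}), a packet pings with probability $p$ when it is released and never again. Theorem~\ref{thm:sim} shows that \pas turns any centralized $s$-speed $\rho$-competitive algorithm for divisible traffic into a decentralized policy for indivisible packets, with speed $(1+\eps)s$ and expected total delay
\[
O(\rho)\cdot\Big(\opt+\frac{N\log n}{\eps^2pc}\Big).
\]
The network and the origin--destination pairs are arbitrary. The algorithm is a black box: it may reroute traffic in transit, and its output need not be stable under changes of the input.

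\smallskip\noindent{\bf A Single Destination.}
In Section~\ref{sec:single} we prove that repeatedly re-optimizing the schedule of the traffic now present is $(1+\eps)$-speed $(1+1/\eps)$-competitive. This holds for every topology, all rates and all transit times. Hence \pas achieves, at speed $1+\eps$,
\begin{equation}\label{eq:headline}
\E[\alg]\le O\Big(\frac1\eps\Big)\cdot\opt+O\Big(\frac{N\log n}{\eps^3pc}\Big).
\end{equation}
To compare with~\cite{BGIKM}, let $h=c\cdot\opt/N$. This is the height of a rate-$c$ queue whose waiting time is the optimal average delay. For fixed $\eps$, a ping probability of order $(\log n)/h$ gives a constant competitive ratio. So, up to a logarithm, the ping rate that monitors one queue is enough to route a whole network. It is paid once per trip, however many queues the trip contains.

\smallskip\noindent{\bf Lower Bounds.}
Section~\ref{sec:lb} shows that both terms of~\eqref{eq:headline} are needed. At any constant speed, a policy that sends $p$ pings per packet can be forced to have average delay $\Omega(1/(pc))$ when the optimum is $2$. This holds even if packets ping at arbitrary times and report their queue positions. The factor $1/\eps$ is necessary even with full information. Finally, adversarial departures, under which monitoring is still possible~\cite{BGIKM}, force a competitive ratio linear in the number of links.

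\smallskip\noindent{\bf Many Destinations and Small Rates.}
For arbitrary origin--destination pairs, Section~\ref{sec:multi} gives the analogue of~\eqref{eq:headline} for maximum delay at speed $1+\eps$, and for total delay at speed $O(\log n)$. For arbitrary rates $c\ge1$, all these bounds hold with $1/p$ replaced by $1/p+L/\eps$, where $L$ bounds the number of links on an optimal route. With one destination, Appendix~\ref{app:small} removes $L$ at the price of a polylogarithmic ratio.

\subsection{Algorithmic Intuition and Technical Contributions}

The pings form a random sample of the demand. A silent packet can run the centralized algorithm on this sample together with itself, scaled up to the true volume, and follow the route that it receives there. Each packet then has its own simulation, in which it is statistically identical to a sampled packet. This gives the right expected delay and the right expected load on every link.

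Expected loads are not enough. For a particular sample, a great many packets could each find the same gap and all move into it. We prevent this by giving the pings random ranks and letting each packet use a random prefix of the sample. Reveal the sample in order of rank. If many outsiders would use a link, then many of the packets that are added do use it at the moment they are added. Now remove the sample in reverse order. Each removed packet is a uniformly random member of a feasible solution, so few of them use the link. The two counts are the same random variable, and comparing them bounds the load.

For one destination, let $V(q)$ be the least cost of clearing the traffic $q$ if nothing else arrives. This function is convex and has increasing differences. We compare $V$ at the algorithm's state with $V$ at that state plus a small multiple of the optimum's state. Arrivals cannot increase the resulting potential, and extra speed drains it at a rate proportional to the amount of traffic present. No parameter of the network enters the argument.

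\subsection{Related Work}

\noindent{\bf Load Balancing with Few Messages.}
Sparse feedback has been studied extensively for parallel queues~\cite{BBL,ZSW,MX}. There a job makes one hop, a dispatcher sees it arrive, and the delay guarantees concern stochastic arrivals. The public board follows Mitzenmacher~\cite{Mitz}. In coordination complexity~\cite{CLRRW} the server knows the whole input and its broadcast must be short. Here the scarce resource is communication in the other direction.

\smallskip\noindent{\bf Online Scheduling and Routing.}
Speed augmentation is due to Kalyanasundaram and Pruhs~\cite{KP}. It is necessary even for unit jobs with restricted assignment~\cite{GK}. Constant ratios for total delay at speed $1+\eps$ are known for unrelated machines~\cite{CGKM,AGK} and, with ratio $O(1/\eps^7)$, for trees of identical routers and machines~\cite{IM}. These results allow jobs of different sizes, which we do not. Our potential argument is in the tradition surveyed in~\cite{IMP}. Antoniadis et al.~\cite{ABC} study packet forwarding on a line. For file transfers in general networks, Goel et al.~\cite{GHPT} match the optimal total flow time using a logarithmic factor more capacity. None of these works limits how many arrivals are reported to the scheduler. The centralized algorithms of Section~\ref{sec:multi} adapt known batching ideas~\cite{SWW,GHPT}; what is new there is that they can be run from pings.

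\smallskip\noindent{\bf Decisions from Samples.}
Treating a request as it is treated in a scaled solution for a random sample containing it is the idea of Kesselheim et al.~\cite{KRTV} for random-order packing. Sample-based online allocation is developed further in~\cite{GSW,FSW}, where the decision maker sees each actual request. The combination of prefix averaging with forward and reverse martingales comes from the PAC bounds of Aden-Ali et al.~\cite{ACSZ}. Lemma~\ref{lem:loo} is a version of their argument for a fixed population, with leading constant $1+\delta$. Random initial delays go back to Leighton, Maggs and Rao~\cite{LMR}.

\section{The Routing Problem}\label{sec:model}

Time is discrete. The network has $m$ links. Link $e=(v,w)$ has a rate $c_e\ge1$ and an integer transit time $\tau_e\ge1$, and we put $c=\min_ec_e$. In step $t$, each packet at a node either waits or joins the FIFO queue of an outgoing link. Departure tokens then arrive. A token at $e$ removes the packet at the head of the queue, if there is one, and this packet appears at $w$ in step $t+\tau_e$.

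The network has \emph{speed} $s$ if its tokens are of one of two kinds.
\begin{itemize}
\item Link $e$ receives at least $\lfloor sc_e\ell\rfloor$ tokens in any $\ell$ consecutive steps. This includes \emph{constant-rate} departures, with $\lfloor sc_e(t+1)\rfloor-\lfloor sc_et\rfloor$ tokens in step $t$.
\item The token counts are independent Poisson variables, of mean at least $sc_e$ per step at link $e$.
\end{itemize}

The input is fixed in advance and consists of $N$ packets. Packet $j$ is released in step $a_j$ at origin $o_j$, and has a destination $z_j\ne o_j$ reachable from $o_j$. Its \emph{type} is $(o_j,z_j,a_j)$. Its \emph{delay} is the step in which it appears at $z_j$, minus $a_j$.

\smallskip\noindent{\bf Routing policy.}
A packet knows the network, the time, its type, its own history (including its positions in queues) and the board. The server sees only the pings. A ping sent in step $t$ can affect the board from step $t+1$ on. We write $\alg$ for the total delay and $\alg_{\max}$ for the maximum delay.

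\smallskip\noindent{\bf Fluid schedules.}
An \emph{itinerary} of type $(o,z,a)$ is a walk $e_1,\dots,e_k$ from $o$ to $z$ with entry steps satisfying $t_1\ge a$ and $t_{i+1}\ge t_i+\tau_{e_i}$. Its delay is $t_k+\tau_{e_k}-a$. A \emph{fluid instance} gives a mass to each of finitely many types. A \emph{schedule} distributes the mass of each type over itineraries. It has speed $s$ if mass at most $sc_e$ enters each link $e$ in each step. Its total delay is weighted by mass.

Let $\opt$ and $\opt_{\max}$ be the least total and maximum delay of a speed-one schedule when each packet has mass one. By taking expectations, $\opt$ is a lower bound on the expected total delay of any offline routing that receives at most $c_e$ tokens per step at link $e$ in expectation.

An \emph{online fluid algorithm} maps instances measurably to schedules, so that the distribution of each itinerary up to step $t$ depends only on the masses released by step $t$. It is \emph{$s$-speed $\rho$-competitive} if its schedule has speed $s$ and costs at most $\rho$ times as much as the best speed-one schedule.

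\begin{lemma}\label{lem:normal}
For an instance of total mass $M$ and any speed $s\ge1$, there is a schedule that uses simple paths and has all delays at most $Mm+\sum_e\tau_e$. Any schedule can be brought to this form without increasing any delay.
\end{lemma}
\begin{proof}
Replace cycles by waiting, and remove all mass whose delay exceeds the bound. Reinsert it on a fixed simple path for its type, leaving $r\in\{0,\dots,\lfloor Mm\rfloor\}$ steps after release and never waiting again. At most $\lfloor Mm\rfloor$ pairs $(e,t)$ are ever saturated, and each excludes at most one value of $r$. So we can add mass until the type is exhausted or another pair is saturated, and repeat. Starting from the empty schedule proves existence.
\end{proof}

In particular, optimal schedules exist, obey this delay bound, and can be taken to use simple paths.

\smallskip\noindent{\bf Design goals.}
Fix $\eps\in(0,1]$ and $p\in(0,1/2]$. We want small delay with at most $pN$ pings in expectation. The policy is given a number $n$ that is at least $N$, $m$, $\sum_e\tau_e$, $1/p$ and $1/\eps$. It is also given a bound $L\le m$ on the number of links per route in some optimal schedule; $L=m$ is always valid. Our overhead per packet will be
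\begin{equation}\label{eq:Phi}
\Phi=\frac{\log n}{\eps^2c}\Big(\frac1p+\frac L\eps\Big).
\end{equation}
If $c\ge C_0\eps^{-2}\log n$, for a suitable absolute constant $C_0$, then \emph{the term $L/\eps$ is omitted} and $L$ is not needed.

\smallskip\noindent{\bf Roadmap.}
Section~\ref{sec:pas} reduces routing with pings to online fluid routing. Section~\ref{sec:single} solves the fluid problem for one destination, Section~\ref{sec:lb} gives the lower bounds, and Section~\ref{sec:multi} treats many destinations.

\section{The \pas Policy for Constant-rate and Poisson Departures}\label{sec:pas}

\subsection{The \pas Policy}

Let $\delta=\eps/14$, so that $(1+\delta)^7\le1+\eps$. Let $K=C\ln n$ for a large absolute constant $C$, and set
\[
g_e=\Big\lceil\frac K{\delta^2c_e}\Big\rceil,\qquad
\Gamma=L\cdot\max_e(g_e-1),\qquad
\Delta=\Big\lceil\frac K{\delta^2pc}\Big\rceil+\Big\lceil\frac\Gamma\delta\Big\rceil .
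\]
Note that $g_e\le\Delta$, that $\Gamma=0$ when $c\ge K/\delta^2$, and that $\Delta=O(1+\Phi)$. The \emph{padded network} has rates $c_e^+=(1+\delta)^3c_e$ and transit times $\tau_e^+=\tau_e+g_e-1$. For a set $S$ of packets, let $I(S,u)$ be the fluid instance on the padded network in which each member of $S$ contributes mass $1/u$ to its type. Given an online fluid algorithm $\cA$, the policy is as follows.

\begin{itemize}
\item \emph{Pinging.} On release, packet $j$ draws a uniform \emph{rank} $U_j\in[0,1]$. If $U_j\le p$, it sends its type and rank.
\item \emph{Server.} The server posts every ping. Write $S_u=\{k:U_k\le u\}$.
\item \emph{Routing.} Packet $j$ forms a \emph{plan} in three stages, using fresh private randomness.
\begin{enumerate}
\item It draws $u_j$ uniformly from $[p/2,p]$, runs $\cA$ on $I(S_{u_j}\cup\{j\},u_j)$, and draws an itinerary from the distribution that $\cA$ gives to its type.
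\item It scans the entries of this itinerary in order. If the current link is entered again within $2\Delta$ steps, it skips to that later entry, waiting in the meantime, and repeats the test. Otherwise it keeps the current entry and moves to the next one.
\item It postpones all kept entries by one shift, uniform in $\{2\Delta+1,\dots,3\Delta\}$.
\end{enumerate}
The packet joins each queue exactly in the planned step. It becomes \emph{late} if it joins $e$ in step $t$ and is still queued after step $t+g_e-1$. A late packet finishes the link and then follows a simple path to its destination without waiting at nodes.
\end{itemize}

This can be done online. The itinerary is drawn step by step from its conditional distributions. Whether an entry at step $t$ is kept depends only on pings sent by step $t+2\Delta$, and these are posted before the entry is due. Stage 2 does not change the delivery time, and it leaves any two entries into the same link more than $2\Delta$ steps apart.

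\begin{theorem}\label{thm:sim}
Let $s\ge1$ and $1\le\rho\le n$. Suppose that $\cA$ is $s$-speed $\rho$-competitive for total delay on the instances $I(S,u)$, $u\in[p/2,p]$. Then \pas, in a network of speed $(1+\eps)s$, satisfies
\[
\E[\alg]\le\rho\,(\opt+7N\Delta).
\]
If $\cA$ has this guarantee for maximum delay instead, then $\alg_{\max}\le\rho\,(\opt_{\max}+5\Delta)$ with probability at least $1-1/n$.
\end{theorem}

In our applications $\rho=O(1/\eps)$, so the condition $\rho\le n$ is met by increasing $n$ by a constant factor.

\subsection{Proof of Theorem~\ref{thm:sim}}

We write $\poly$ for any quantity bounded by a fixed polynomial in $n$ and $K$. By taking $C$ large, we can make $\poly\cdot e^{-K/8}$ smaller than any fixed power of $1/n$. We have $\Delta\le\poly$. Each instance $I(S,u)$ has mass at most $2n^2$, so its optimum is at most $\poly$ by Lemma~\ref{lem:normal}.

\subsubsection{Bounding the Simulated Delay}

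Fix an optimal schedule for the true input that uses simple paths of at most $L$ links. Call it the benchmark.

\begin{lemma}\label{lem:sample}
Fix $u\in[p/2,p]$. With probability at least $1-\poly\cdot e^{-K/6}$, the following holds for every set $S$ consisting of $S_u$ and at most one more packet. The instance $I(S,u)$ has a speed-one schedule obtained from the benchmark itineraries of the members of $S$ by increasing each delay by at most $2\Delta$.
\end{lemma}
\begin{proof}
Postpone each entry of a benchmark itinerary by the sum of $g_e-1$ over the preceding links. This makes it an itinerary of the padded network. Then postpone it by a uniform shift in $\{0,\dots,\Delta-1\}$. Its delay grows by at most $\Gamma+\Delta\le2\Delta$.

Fix $(e,t)$. Let $y_k\in[0,1]$ be the mass of packet $k$ that enters $e$ in the benchmark during the $\Delta+\Gamma$ steps ending at $t$. The new load on $(e,t)$ is at most $\sum_{k\in S}y_k/(u\Delta)$. Since $\Gamma\le\delta\Delta$, the sum $\sum_{k\in S_u}y_k$ has mean at most $\mu=(1+\delta)uc_e\Delta$. Also $\mu\ge K/(2\delta^2)$. By Chernoff's bound, the sum exceeds $(1+\delta)\mu$ with probability at most $e^{-K/6}$. One more packet adds at most $1\le\delta\mu$. Outside the exceptional event, the load is therefore at most $(1+2\delta)(1+\delta)c_e\le c_e^+$.

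Only steps within $\poly$ of one of the $N$ releases carry any load. A union bound finishes the proof.
\end{proof}

Let $\hat d_j$ be the delay of the itinerary that packet $j$ draws in stage 1.

\begin{lemma}\label{lem:cost}
For total delay, $\E\sum_j\hat d_j\le\rho(\opt+2N\Delta+1)$. For maximum delay, $\max_j\hat d_j\le\rho(\opt_{\max}+2\Delta)$ with probability at least $1-n^{-6}$.
\end{lemma}
\begin{proof}
For $j\in S$, let $d(j,S,u)$ be the mean delay that $\cA$ gives to the type of $j$ on $I(S,u)$. The event $j\in S_u$ has probability $u$ and is independent of the set $S_u\cup\{j\}$. Hence, for fixed $u$,
\[
\sum_j\E\,d(j,S_u\cup\{j\},u)=\E\sum_{j\in S_u}\frac{d(j,S_u,u)}u .
\]
The right side is the expected cost of $\cA$ on $I(S_u,u)$. By Lemma~\ref{lem:sample}, the expected optimum of that instance is at most $\opt+2N\Delta+\poly\cdot e^{-K/6}$. Averaging over $u$ proves the first claim. For the second, apply Lemma~\ref{lem:sample} with $u=u_j$ and take a union bound over $j$.
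\end{proof}

\subsubsection{Bounding the Load}

The next lemma shows that the separate simulations fit together. It assumes nothing about how $x(j,S,u)$ changes with $S$.

\begin{lemma}\label{lem:loo}
For $j\in S\subseteq[N]$ and $u\in[p/2,p]$, let $x(j,S,u)\in[0,b]$ be measurable in $u$. Suppose that $\sum_{j\in S}x(j,S,u)\le uB$ for all $S$ and $u$. Put
\[
Y=\frac2p\int_{p/2}^p\sum_{j=1}^Nx(j,S_u\cup\{j\},u)\,du .
\]
Then $\Pr\big[Y>(1+\delta)B+8bk/(\delta p)\big]\le2e^{-k}$ for every $k>0$.
\end{lemma}
\begin{proof}
By scaling, assume $b=1$. We use a standard fact about continuous-time Markov chains with finitely many states and bounded rates. Suppose that each transition earns a reward in $[0,1]$, determined by the transition and its time. Let $Z$ be the total reward, and let $A$ be its compensator, the integral over time of the sum of rate times reward over the available transitions. Then
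\begin{equation}\label{eq:exp}
\E\exp\big(\lambda Z-(e^\lambda-1)A\big)\le1\qquad\text{for all real }\lambda .
\end{equation}
This follows from the exponential martingale of the chain and the inequality $e^{\lambda h}-1\le h(e^\lambda-1)$ for $h\in[0,1]$. We apply it twice to
\[
Z=\sum_{j:\,p/2<U_j\le p}(1-U_j)\,x(j,S_{U_j},U_j).
\]
As $u$ increases from $p/2$ to $p$, the set $S_u$ is a Markov chain in which each absent packet joins at rate $1/(1-u)$. As $u$ decreases from $p$ to $p/2$, it is a Markov chain in which each present packet leaves at rate $1/u$. The two compensators of $Z$ are
\[
F=\int_{p/2}^p\sum_{j\notin S_u}x(j,S_u\cup\{j\},u)\,du,
\qquad
R=\int_{p/2}^p\frac{1-u}u\sum_{j\in S_u}x(j,S_u,u)\,du .
\]
Let $\lambda=\ln(1+\delta)$. Use~\eqref{eq:exp} with $-\lambda$ for the first chain and with $\lambda$ for the second. By Markov's inequality, with probability at least $1-2e^{-k}$ we have both
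\[
\frac\delta{1+\delta}F\le\lambda Z+k
\qquad\text{and}\qquad
\lambda Z\le\delta R+k .
\]
Then $F\le(1+\delta)R+4k/\delta$, and so
\begin{align*}
\frac p2\,Y=F+\int_{p/2}^p\sum_{j\in S_u}x(j,S_u,u)\,du
&\le(1+\delta)\int_{p/2}^p\frac1u\sum_{j\in S_u}x(j,S_u,u)\,du+\frac{4k}\delta\\
&\le(1+\delta)\frac p2B+\frac{4k}\delta .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:late}
With probability at least $1-n^{-5}$, no packet becomes late.
\end{lemma}
\begin{proof}
Fix a link $e$ and a window $J$ of $g_e$ consecutive steps. Put $B=sc_e^+g_e\ge K/\delta^2$ and $B'=(1+\delta)^3B$. Call $(e,J)$ \emph{good} if the plans have at most $B'$ entries into $e$ during $J$, and $e$ receives at least $B'$ tokens during $J$.

Let $x(j,S,u)$ be the probability that the plan of $j$ enters $e$ during $J$, given that $j$ simulates $I(S,u)$. After stage 2, at most one entry into $e$ can be shifted into $J$. Hence $x(j,S,u)\le b:=g_e/\Delta$. The kept entries are among those of a speed-$s$ schedule, so $\sum_{j\in S}x(j,S,u)\le uB$.

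Given all ranks, the plans are independent and each enters $e$ at most once during $J$. The conditional mean of the number of entries is the variable $Y$ of Lemma~\ref{lem:loo}. Take $k=K/8$ in that lemma. The additive term is $g_eK/(\delta p\Delta)\le\delta B$, so $Y\le(1+\delta)^2B$ except with probability $2e^{-K/8}$. Given this, Chernoff's bound shows that there are more than $B'$ entries with probability at most $e^{-K/3}$.

For the tokens, note that $(1+\eps)sc_eg_e\ge(1+\delta)B'\ge B'+1$. Tokens of the first kind therefore always suffice. Poisson tokens fall below $B'$ with probability at most $e^{-K/4}$. Thus $(e,J)$ is good except with probability $4e^{-K/8}$.

By Lemma~\ref{lem:cost} and Markov's inequality, there is a fixed $D\le\poly$ such that $\max_j\hat d_j\le D$ with probability at least $1-n^{-6}$. Only $\poly$ windows meet the steps within $D+3\Delta$ of a release, and all of them are good for all links with probability at least $1-n^{-6}$.

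Assume both events. Among the visits to a queue in which a packet becomes late, take one that begins earliest, say at link $e$ in step $t$. All packets follow their plans through step $t$. The queue of $e$ then holds only packets that joined during $(t-g_e,t]$, and there are at most $B'$ of them. At least $B'$ tokens arrive during $[t,t+g_e)$. By FIFO the packet leaves in time, a contradiction.
\end{proof}

A packet that is never late has delay at most $\hat d_j+3\Delta$. With Lemmas~\ref{lem:cost} and~\ref{lem:late}, this proves the claim about maximum delay.

A packet that becomes late does so before its planned delivery time. Whatever the past, each link receives a token in each later step with probability at least $1/2$. The conditional expectation of the packet's remaining time is thus at most $2N(m+1)+2\sum_e\tau_e\le4n^2$. Therefore
\[
\E[\alg]\le\rho(\opt+2N\Delta+1)+3N\Delta+4n^2N\cdot n^{-5}\le\rho(\opt+7N\Delta).
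\]
This completes the proof of Theorem~\ref{thm:sim}.

\section{A Single Destination: The \replan Algorithm}\label{sec:single}

Suppose that all packets have destination $z$, and delete the nodes that cannot reach $z$. Replace each link $e$ by a path of $\tau_e$ links of rate $c_e$ and transit time one. Every original schedule is a schedule of the new network. Conversely, a schedule of the new network yields, online, an original schedule with the same entry steps and no larger delays. So we may assume unit transit times.

A \emph{state} $x\ge0$ lists the mass at each node other than $z$, and $|x|$ is its total mass. A \emph{$\sigma$-move} from $x$ sends at most $\sigma c_e$ along each link $e$, and at most $x_v$ in total out of each node $v$. Mass that reaches $z$ disappears. The total delay of a schedule is the sum of $|x|$ over all steps, where $x$ is the state after the releases and before the move.

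Fix $s>1$. Let $V(x)$ be the least total delay needed to clear $x$ by $s$-moves with no further releases. Then
\begin{equation}\label{eq:bellman}
V(x)=|x|+\min\{V(x'):x\to x'\text{ is an $s$-move}\}.
\end{equation}
In every step, \replan makes a move that attains this minimum, breaking ties lexicographically. All types at a node are split in the same proportions. The move is the first step of a minimum-cost flow in the time-expanded network, whose horizon is bounded by Lemma~\ref{lem:normal}.

\begin{theorem}\label{thm:replan}
In every network with a single destination, \replan is $s$-speed $\frac s{s-1}$-competitive for total delay.
\end{theorem}

\begin{lemma}\label{lem:V}
The function $V$ has the following properties.
\begin{enumerate}
\item[(i)] It is convex.
\item[(ii)] If $x\le y$ and $a\ge0$, then $V(x+a)-V(x)\le V(y+a)-V(y)$.
\item[(iii)] If $x\to x'$ is a $\sigma$-move and $\sigma\ge s$, then $V(x)-V(x')\le(\sigma/s)|x|$.
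\end{enumerate}
\end{lemma}
\begin{proof}
Take the time-expanded network with a sufficiently long horizon. Link arcs have capacity $sc_e$, waiting arcs are uncapacitated, all arcs cost one, and the copies of $z$ form one sink. Then $V(x)$ is the least cost of a flow with supplies $x$ at time zero. Averaging flows gives (i).

Part (ii) is a classical exchange property of flows; see~\cite{GP}. Let $f$ and $f'$ be optimal for $x$ and $y+a$. Decompose $f'-f$ into cycles and paths to the sink, each of which agrees in sign with $f'-f$ on every arc. The paths carry the supplies $y-x+a\ge a$. Let $h$ be a portion of them that carries exactly $a$. On every arc, $f+h$ and $f'-h$ lie between $f$ and $f'$. They are therefore feasible for $x+a$ and $y$, and their total cost is $V(x)+V(y+a)$.

For (iii), let $\theta=s/\sigma$. A $\theta$ fraction of the move is an $s$-move from $x$ to $(1-\theta)x+\theta x'$. By~\eqref{eq:bellman} and (i),
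$V(x)\le|x|+(1-\theta)V(x)+\theta V(x')$, which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:replan}]
Let $q$ be the state of \replan and $q^*$ the state of an optimal speed-one schedule. For $\lambda>0$, put $y=q+\lambda q^*$ and
\[
\Psi=(1+\lambda)V(q)-V(y).
\]
When mass $a$ is released, $q$ grows by $a$ and $y$ grows by $(1+\lambda)a$. By (i) and then (ii),
\[
V\big(y+(1+\lambda)a\big)-V(y)\ge(1+\lambda)\big(V(y+a)-V(y)\big)\ge(1+\lambda)\big(V(q+a)-V(q)\big).
\]
So releases do not increase $\Psi$.

When both schedules move, $V(q)$ falls by exactly $|q|$, and $y$ makes an $(s+\lambda)$-move. By (iii), the change in $\Psi$ is at most
\[
-(1+\lambda)|q|+\Big(1+\frac\lambda s\Big)\big(|q|+\lambda|q^*|\big)
=\frac\lambda s\big((s+\lambda)|q^*|-(s-1)|q|\big).
\]
After the last release, $V(q)$ keeps falling by $|q|$, so eventually $|q|\le1$. From then on, optimal moves send all mass along shortest paths, and the network empties. Thus $\Psi$ is zero at the start and at the end. Summing over steps gives $(s-1)\sum_t|q_t|\le(s+\lambda)\sum_t|q^*_t|$. Let $\lambda\to0$.
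\end{proof}

Apply Theorem~\ref{thm:sim} with $\eps/3$ in place of $\eps$, and with \replan at speed $1+\eps/3$. Since $\Delta=O(1+\Phi)$ and $\opt\ge N$, we obtain our main guarantee.

\begin{corollary}\label{cor:main}
In every single-destination network of speed $1+\eps$, there is a policy in which each packet pings at most once, with probability $p$, and
$\E[\alg]=O(1/\eps)\cdot(\opt+N\Phi)$.
\end{corollary}

\section{Optimality Results and Lower Bounds}\label{sec:lb}

All three lower bounds use a single destination and unit transit times, and hold for randomized policies. The proofs are in Appendix~\ref{app:lb}.

\smallskip\noindent{\bf The Number of Pings.}
The first bound places no restriction on the timing or content of the pings, or on the board. For fixed $\eps$, it matches the additive term of Corollary~\ref{cor:main} up to the factor $\log n$.

\begin{lemma}\label{lem:lbping}
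For every $s\ge1$ and integer $c\ge1$, there is a network with all rates equal to $c$, and with $L=2$, that has the following property. Suppose that a policy has constant-rate departures at speed $s$, and sends at most $pN$ pings in expectation on every input. Then there are arbitrarily long inputs with $\opt=2N$ and $\E[\alg]=\Omega\big(N/(spc)\big)$.
\end{lemma}

\smallskip\noindent{\bf The Competitive Ratio.}
The next bound shows that the factor $1/\eps$ cannot be improved, even if the overhead $\Phi$ is allowed.

\begin{lemma}\label{lem:lbratio}
Let $\eps\le1/8$. In a fixed network with constant-rate departures at speed $1+\eps$, for every online policy with full information and every sufficiently large integer $D$, there is an input with $N=O(D/\eps)$, $\opt=O(D^2)$ and $\E[\alg]=\Omega(D^2/\eps)$.
\end{lemma}

\smallskip\noindent{\bf Insufficiency of Monitoring for Adversarial Departures.}
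Now let the adversary choose the tokens. In every step and at every link, the online policy receives $s$ times as many tokens as the offline optimum.

\begin{lemma}\label{lem:lbadv}
For every integer $s\ge1$ there are networks with arbitrarily large $m$ in which every online policy has competitive ratio $\Omega(m)$ for total delay. This holds even if the policy sees the entire past and present state, and the optimum receives between $1$ and $O(s\log m)$ tokens at every link in every step.
\end{lemma}

\section{Many Destinations}\label{sec:multi}

\begin{corollary}\label{cor:multi}
For every network and arbitrary origin--destination pairs, \pas can achieve either of the following.
\begin{enumerate}
\item[(a)] At speed $1+\eps$, $\alg_{\max}=O(1/\eps)\cdot(\opt_{\max}+\Phi)$ with probability at least $1-1/n$.
\item[(b)] At speed $O(\log n)$, $\E[\alg]=O(\opt+N\Phi)$, where $\Phi$ is evaluated at $\eps=1$.
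\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:sim}, it suffices to give online fluid algorithms.

(a) Whenever no batch is in progress and some mass is waiting, make all waiting mass a batch and deliver it as quickly as possible at speed $s>1$. Let $F$ be the optimal maximum delay. Suppose that a batch was released within $W$ consecutive steps. The optimum sends it on simple paths of transit time at most $F$, with total mass at most $c_e(W+F)$ on link $e$. Start the mass of each path evenly over $\lceil(W+F)/s\rceil$ steps, with no further waiting. This has speed $s$ and takes at most $(W+F)/s+F$ steps.

Either $W=1$, or $W$ is at most the duration of the previous batch. By induction, every batch takes at most $\frac{s+1}{s-1}F$ steps. Every delay is at most twice this. Take $s=1+\eps/3$, and use $\eps/3$ in Theorem~\ref{thm:sim}.

(b) Use levels $k=0,\dots,\kappa$, where $2^\kappa$ exceeds the delay bound of Lemma~\ref{lem:normal} for mass $2n^2$ in the padded network. Then $\kappa=O(\log n)$. In each step $t$ divisible by $2^k$, level $k$ takes the mass released during $(t-2^k,t]$ that the lower levels have left unscheduled. Using one unit of speed reserved for this batch, it schedules as much as possible for delivery by step $t+2^{k+1}$. At most two batches of a level overlap, so the total speed is $2(\kappa+1)$.

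Let $M$ be the total mass, and let $M_k$ be the mass whose delay in the optimum exceeds $2^k$. Optimal itineraries of delay at most $2^k$, postponed by $2^k$ steps, are available to level $k$. Hence that level leaves mass at most $M_k$ unscheduled, and $M_\kappa=0$. Mass scheduled by level $k$ has delay at most $3\cdot2^k$. The total delay is therefore at most $3M+6\sum_k2^kM_k$. This is at most $12$ times the optimum, because $\sum_{k:\,2^k<d}2^k\le2d-1$ for $d\ge1$.
\end{proof}

\section{Conclusion}

With constant-rate or Poisson departures, a small random sample of the trips is enough to carry out any competitive centralized routing algorithm. With a single destination, this gives a trade-off between pings and total delay that is optimal up to logarithmic factors. With adversarial departures, no amount of monitoring gives a ratio independent of the network.

Our policy relies on packets being able to wait at nodes, and on the input being fixed independently of the board. It would be interesting to relax either assumption. We also leave open whether the factor $\log n$ in the overhead can be made independent of the number of packets.

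\begin{thebibliography}{99}\small
\bibitem{ACSZ} I. Aden-Ali, Y. Cherapanamjeri, A. Shetty and N. Zhivotovskiy. Optimal PAC bounds without uniform convergence. FOCS 2023. arXiv:2304.09167.
\bibitem{AGK} S. Anand, N. Garg and A. Kumar. Resource augmentation for weighted flow-time explained by dual fitting. SODA 2012.
\bibitem{ABC} A. Antoniadis, N. Barcelo, D. Cole, K. Fox, B. Moseley, M. Nugent and K. Pruhs. Packet forwarding algorithms in a line network. LATIN 2014.
\bibitem{ACFKR} Y. Azar, E. Cohen, A. Fiat, H. Kaplan and H. R\"acke. Optimal oblivious routing in polynomial time. STOC 2003.
\bibitem{BGIKM} A. Bhaskara, S. Gollapudi, S. Im, K. Kollias and K. Munagala. Online distributed queue length estimation. arXiv:2504.18503, 2025.
\bibitem{BBL} M. van der Boor, S. Borst and J. van Leeuwaarden. Hyper-scalable JSQ with sparse feedback. arXiv:1903.02337, 2019.
\bibitem{CGKM} J. Chadha, N. Garg, A. Kumar and V. Muralidhara. A competitive algorithm for minimizing weighted flow time on unrelated machines with speed augmentation. STOC 2009.
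\bibitem{CLRRW} R. Cummings, K. Ligett, J. Radhakrishnan, A. Roth and Z. S. Wu. Coordination complexity: small information coordinating large populations. arXiv:1508.03735, 2015.
\bibitem{FSW} M. Faw, S. Singla and Y. Wang. Online allocation using few samples. arXiv:2609.17343, 2026.
\bibitem{GP} D. Gale and T. Politof. Substitutes and complements in network flow problems. Discrete Applied Mathematics 3, 1981.
\bibitem{GK} N. Garg and A. Kumar. Minimizing average flow-time: upper and lower bounds. FOCS 2007.
\bibitem{GSW} R. Ghuge, S. Singla and Y. Wang. Single-sample and robust online resource allocation. arXiv:2505.02963, 2025.
\bibitem{GHPT} A. Goel, M. Henzinger, S. Plotkin and \'E. Tardos. Scheduling data transfers in a network and the set scheduling problem. Journal of Algorithms 48:314--332, 2003.
\bibitem{IM} S. Im and B. Moseley. Scheduling in bandwidth constrained tree networks. SPAA 2015.
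\bibitem{IMP} S. Im, B. Moseley and K. Pruhs. A tutorial on amortized local competitiveness in online scheduling. SIGACT News 42, 2011.
\bibitem{KP} B. Kalyanasundaram and K. Pruhs. Speed is as powerful as clairvoyance. Journal of the ACM 47, 2000.
\bibitem{KRTV} T. Kesselheim, K. Radke, A. T\"onnis and B. V\"ocking. Primal beats dual on online packing LPs in the random-order model. STOC 2014.
\bibitem{LMR} F. T. Leighton, B. Maggs and S. Rao. Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps. Combinatorica 14, 1994.
\bibitem{MX} G. Mendelson and K. Xu. Load balancing using sparse communication. arXiv:2206.02410, 2022.
\bibitem{Mitz} M. Mitzenmacher. How useful is old information? IEEE Transactions on Parallel and Distributed Systems 11, 2000.
\bibitem{SWW} D. Shmoys, J. Wein and D. Williamson. Scheduling parallel machines on-line. SIAM Journal on Computing 24, 1995.
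\bibitem{ZSW} X. Zhou, N. Shroff and A. Wierman. Asymptotically optimal load balancing in large-scale heterogeneous systems with multiple dispatchers. arXiv:2002.08908, 2020.
\end{thebibliography}

\appendix

\section{The \pas Policy for Small Rates and Long Routes}\label{app:small}

The term $L$ in~\eqref{eq:Phi} pays for padding the transit times. With one destination, this cost can be made multiplicative.

\begin{theorem}\label{thm:small}
In every single-destination network of speed $1+\eps$, with arbitrary rates $c_e\ge1$, there is a policy in which each packet pings at most once, with probability $p$, and
\[
\E[\alg]=O\Big(\frac{\log^2n}{\eps^4}\Big)\cdot\opt+O\Big(\frac{N\log n}{\eps^3pc}\Big).
\]
\end{theorem}

\begin{lemma}\label{lem:pad}
Let $0<\eta\le1/4$. For a single-destination input, let $\opt'$ be the optimum with rates $c'_e=c_e/(1-2\eta)$ and integer transit times $\tau'_e\in[\tau_e,\gamma\tau_e]$. Put $D=Nm+\sum_e\tau'_e$, $k=\lceil\log_2D\rceil$ and $\lambda=2\gamma(k+1)/\eta$. Then $\opt'\le2\lambda\cdot\opt$.
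\end{lemma}
\begin{proof}
Delete the nodes that cannot reach $z$. By Lemma~\ref{lem:normal}, $\opt'$ is the value of a finite linear program over itineraries of delay at most $D$. Let $\beta_e(t)\ge0$ be optimal dual prices for its capacity constraints, extended by zero to all integers $t$. By complementary slackness with an optimum on simple paths, at most $Nm$ prices are positive.

Let $\pi_v(t)$ be the least delay plus price of an itinerary released at $v$ in step $t$, under the transit times $\tau'$, and let $\pi_z=0$. As in Lemma~\ref{lem:normal}, some itinerary of delay at most $D$ avoids all positive prices, so $\pi\le D$. Duality now gives
\begin{equation}\label{eq:dual}
\opt'=\sum_j\pi_{o_j}(a_j)-\sum_{e,t}c'_e\beta_e(t).
\end{equation}
Moreover $\pi_v(t)\le1+\pi_v(t+1)$. For $e=(v,w)$ we have $\pi_v\le\beta_e+\psi_e$, where $\psi_e(t)=\tau'_e+\pi_w(t+\tau'_e)$.

We smooth $\pi$ in time, using longer windows for larger values. Let $I_0=[0,1]$, let $I_i=[2^{i-1},2^i]$ for $1\le i\le k$, and let $\ell_i=\lceil\eta|I_i|\rceil$. For $\varphi:\mathbb Z\to[0,\infty)$, let $\varphi_i(t)$ be the length of $[0,\varphi(t)]\cap I_i$, and define
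\[
T\varphi(t)=\sum_{i=0}^k\frac1{\ell_i}\sum_{r=0}^{\ell_i-1}\varphi_i(t+r).
\]
The map $T$ commutes with time shifts and has four further properties.
\begin{enumerate}
\item[(a)] $\sum_t(T\varphi-T\psi)^+\le\sum_t(\varphi-\psi)^+$, because $\sum_i(\varphi_i-\psi_i)^+\le(\varphi-\psi)^+$.
\item[(b)] $|T\varphi(t+1)-T\varphi(t)|\le\sum_i|I_i|/\ell_i\le(k+1)/\eta$.
\item[(c)] $T(\varphi+a)\le T\varphi+(k+1)a$ for every constant $a\ge0$.
\item[(d)] $T\pi_v\ge(1-2\eta)\pi_v$. Indeed, $\pi_v$ falls by at most one per step, so averaging layer $i$ loses at most $\ell_i-1$. This is zero for $i=0$ and at most $\eta2^{i-1}$ for $i\ge1$. Only layers with $2^{i-1}<\pi_v(t)$ can lose anything.
\end{enumerate}

For $e=(v,w)$, put $\tilde\beta_e=(T\pi_v-T\psi_e)^+$. By (a), $\sum_t\tilde\beta_e(t)\le\sum_t\beta_e(t)$. By (b) and (c),
\[
T\pi_v(t)\le\lambda+T\pi_v(t+1),
\qquad
T\pi_v(t)\le\tilde\beta_e(t)+\lambda\tau_e+T\pi_w(t+\tau_e).
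\]
Sum these inequalities along the itineraries of an optimal schedule for the original network. With (d), this gives
\[
(1-2\eta)\sum_j\pi_{o_j}(a_j)\le\lambda\cdot\opt+\sum_{e,t}c_e\beta_e(t).
\]
By~\eqref{eq:dual}, $(1-2\eta)\opt'\le\lambda\cdot\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $\eta=\eps/8$ and regard $c'_e$ as the rate of link $e$. Relative to these rates, the network has speed at least $1+\eps/2$. Run the policy of Corollary~\ref{cor:main} with parameter $\eps/2$, but set $\Gamma=0$. As the benchmark, use an optimal schedule for the rates $c'_e$ and the padded transit times $\tau'_e=\tau_e^+$. This benchmark needs no padding, so Lemma~\ref{lem:sample} holds with $\Gamma=0$. The rest of the proof of Theorem~\ref{thm:sim} is unchanged and gives
\[
\E[\alg]=O(1/\eps)\cdot\Big(\opt'+\frac{N\log n}{\eps^2pc}\Big).
\]
Apply Lemma~\ref{lem:pad} with $\gamma=\max_eg_e=O(\eps^{-2}\log n)$ and $k=O(\log n)$.
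\end{proof}

\section{Missing Proofs from Section~\ref{sec:lb}}\label{app:lb}

Each proof bounds the expected delay on a random input, which suffices by averaging.

\begin{proof}[Proof of Lemma~\ref{lem:lbping}]
We use the network from the oblivious routing lower bound of Azar et al.~\cite{ACFKR}. Let $\sigma=\lceil s\rceil$ and $k=8\sigma+2$. There are $k$ hubs, each with a link to $z$. For each pair $\{i,i'\}$ of hubs there is an origin with links to both. A link receives at most $\sigma c$ tokens per step.

Let $\ell=\lfloor1/(4pkc)\rfloor$. If $\ell=0$, the claim follows because every delay is at least $2$. Otherwise the input consists of phases of $\ell$ steps. In each phase a uniformly random hub $i$ is chosen, and every origin $\{i,i'\}$ releases $c$ packets per step. Sending these through $i'$ gives each of them delay $2$.

A phase has $(k-1)c\ell$ packets, so the expected number of pings per phase is at most $1/4$ on average. Consider a uniformly random phase. Fix the earlier choices and all random bits of the policy, indexing the bits of a packet by its origin, release step and serial number. Call a hub \emph{quiet} if choosing it leads to no ping during the phase, and let $Q$ be the set of quiet hubs. If $|Q|<k/2$, a ping occurs with conditional probability more than $1/2$. Hence $|Q|\ge k/2=4\sigma+1$ with probability at least $1/2$. Assume this event.

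For $i,i'\in Q$, the board is the same throughout the phase under both choices. The packets of origin $\{i,i'\}$ therefore make the same decisions at that origin under both. Consider the $ct$ packets released there in the first $t$ steps of the phase. Under choice $i$, call such a packet \emph{misplaced} if it has not joined the link to $i'$ by step $t$, and symmetrically under choice $i'$. Each packet is misplaced under at least one of the two choices.

Under choice $i$, a misplaced packet can have been delivered by step $t$ only through hub $i$. That hub has served at most $\sigma ct$ packets in the phase. Summed over the choices in $Q$, the number of undelivered packets in step $t$ is thus at least
\[
\binom{|Q|}2ct-|Q|\sigma ct\ge|Q|\sigma ct\ge k\sigma ct/2 .
\]
Divide by $k$, sum over $t\le\ell$, and include the factor $1/2$ for the assumed event. The expected delay per phase is at least $\sigma c\ell^2/8$. Since $k-1\le9\sigma$, the expected delay per packet is at least $\ell/72=\Omega(1/(spc))$.
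\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lbratio}]
This adapts the three-machine example of Garg and Kumar~\cite{GK}. One origin has links to hubs $1$ and $2$, and another has links to hubs $2$ and $3$. Each hub has a link to $z$, and all rates are one. Each origin releases $2D$ packets in step $0$. Starting in step $D$, a random one of the two releases two packets per step for $\lfloor D/(16\eps)\rfloor$ steps. The optimum reserves hub $2$ for that origin and pays $O(D^2+D/\eps)=O(D^2)$.

Before step $D$, the hubs serve at most $3(1+\eps)D+3$ packets. For $D\ge24$, the chosen origin therefore has at least $D/4$ undelivered packets in expectation. In the next $\ell$ steps it releases $2\ell$ more, and its two hubs serve at most $2(1+\eps)\ell+2$. So the expected backlog stays at least $D/8-2$ for $\lfloor D/(16\eps)\rfloor$ steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lbadv}]
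Take a complete binary tree with leaves $0,\dots,2^k-1$, from left to right, at level $0$ and its root at level $k$. Every tree node has a link to its parent, and the root has a link to $z$. Leaf $j$ has its own origin, joined to it by two disjoint paths of two links each. Thus $m<6\cdot2^k$. Let $\kappa=2s(k+2)$. The origin of leaf $j$ releases $\kappa$ packets in step $j$, so $N=\kappa2^k$.

The optimum receives $\kappa$ tokens at a link when it is \emph{green}, and one token otherwise. Links out of origins are always green. Of the two links into leaf $j$, one is green in step $j+1$, chosen by a fair coin that is revealed only then. The link out of a level-$i$ node is green in the $2^i$ steps $j+2+i$, where $j$ ranges over the leaves below it. The optimum never waits and pays $(k+3)N$.

Let $y_i$ be the expected number of the policy's packets that are served at their level-$i$ link no later than its last green step. A packet counted in $y_0$ must cross its first link in step $j$ and its second in step $j+1$. It chooses its path before the coin is revealed, and the second link serves only $s$ packets if it is not green. Hence $y_0\le2^k(\kappa/2+s)$.

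For $i\ge1$, a packet counted in $y_i$ was served at a child's link at least one step before the parent's last green step. For the right child, this deadline is its own last green step. For the left child, it is $2^{i-1}$ steps later, and at most $s2^{i-1}$ packets are served in those steps. There are $2^{k-i}$ nodes at level $i$, so $y_i\le y_{i-1}+s2^{k-1}$. It follows that
\[
y_k\le2^k\big(\kappa/2+s+sk/2\big)=3N/4 .
\]
The remaining packets leave the root at rate at most $s$. By convexity, their expected total delay is at least $(N/4)^2/(2s)$. The competitive ratio is therefore at least
\[
\frac N{32s(k+3)}\ge\frac{2^k}{32}=\Omega(m).\qedhere
\]
\end{proof}

\end{document}
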